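# Finite-size character of the random-matrix regime in a Fermi accelerating disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quasi-energy eigenvalues (QEE) and eigenfunctions (QEF) of a quantum particle in a disk whose radius oscillates periodically. Computations with matrices of fixed size have shown a transition from Poisson statistics to those of the circular orthogonal ensemble (COE) as $\hbar$ decreases. We prove that, at any fixed $\hbar$ and wall amplitude, the COE regime does not survive an increase of the matrix size. The number variance, averaged over any interval of driving periods, is asymptotically at least the Poisson value. Wigner spacings and extended QEF cannot persist together, and when the angular momentum is proportional to the matrix size this holds for every period. For the untruncated model we determine exactly when there is absolutely continuous spectrum.

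## I. INTRODUCTION

Level repulsion and extended eigenfunctions are the standard quantum signatures of classical chaos. In a driven system they are measured on a finite section of the evolution operator. One must therefore ask whether they belong to the system or to the section.

We consider the Fermi accelerating disk (FAD) of Badrinarayanan, José and Chu [1], a two-dimensional version of the model of José and Cordery [2]. With matrices of size 400–500, Ref. [1] found Poisson QEE and localized QEF when the ratio $\epsilon/\hbar$ of wall amplitude to Planck's constant was 1. At $\epsilon/\hbar=100$ and angular momentum $l=1000$ it found COE statistics and extended QEF. It also raised the possibility of a continuous spectral component.

By analogy with the kicked rotor [3,4], one expects Poisson statistics to return once the matrix is larger than the localization length. The rigorous results we know of do not give this for the FAD. For smooth walls there are stability results based on Howland's work [5,6]. For a piecewise linear wall in one dimension, Šeba [6] and Dong and Zhou [7] obtained absolutely continuous spectrum and quadratic energy growth at resonances. Bourgain [8] proved localization for the weakly kicked rotor. Shi and Wen [9] proved it at all couplings and almost all parameters for the nearest-neighbor tangent model. The FAD has kicks of arbitrary size, matrix elements that decay only as an inverse square, and phases given by Bessel zeros.

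Here we prove that the COE regime is a finite-size effect for every $\epsilon/\hbar$. We also prove a converse to the resonance results, which extend to the disk.

Several ideas are borrowed. Bounding an average by an extreme Fourier coefficient is Herman's device [10], applied to skew-shift unitary matrices by Krüger [11]. Aizenman and Warzel [12] used singular spectrum to split an eigenvalue process on trees. Averaging over a parameter that multiplies the phases was used for integrable spectra in [13]. Our treatment of resonances follows [7,14].

Section II defines the model and states the results. Section III excludes ballistic transport in a lattice model that describes the FAD locally. Section IV treats the QEE and QEF of the truncated matrices, and Section V the untruncated operator. Section VI discusses what remains open. Matrix elements are computed in the Appendix.

## II. THE QUANTUM MODEL AND ITS TRUNCATIONS

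### A. Evolution operator

The radius satisfies $R(t)^2=1+2\epsilon|t|$ for $|t|\le T/2$ and has period $T$. In the fixed-wall representation of [1], the one-period operator for angular momentum $l\ge0$ acts on $L^2(0,1)$ as

$$U=e^{ikB}e^{-i\tau h}e^{-ikB}e^{-i\tau h},\qquad B=\rho^2,\qquad h=-\frac{d^2}{d\rho^2}+\frac{l^2-\frac14}{\rho^2}-k^2\rho^2 .\tag{1}$$

Wave functions are regular at $\rho=0$ and vanish at $\rho=1$. The parameters are

$$k=\frac{\epsilon}{\hbar}>0,\qquad \tau=\frac{\hbar}{4\epsilon}\ln(1+\epsilon T),\qquad \alpha=\pi\tau .$$

Changing the period changes $\tau$ and leaves $k$ and $h$ fixed.

Let $\lambda_1<\lambda_2<\cdots$ and $\varphi_n$ be the eigenvalues and eigenfunctions of $h$, and put $X\varphi_n=n\varphi_n$. The unitary truncation $U_N$ is (1) with $B,h$ replaced by their compressions $B_N,h_N$ to the span of $\varphi_1,\dots,\varphi_N$. We fix $k$ and let $N\to\infty$ in one of two regimes:

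- **Regime I:** $l$ is fixed.
- **Regime II:** $l/N\to\kappa\in(0,\infty)$. The COE data of [1] have $l/N\approx2$.

### B. Results

Let $\mathcal N(\vartheta)$ count the eigenphases of $U_N$ in $[\vartheta,\vartheta+2\pi L/N)$. The number variance is

$$\Sigma_N^2(L;\tau)=\int_0^{2\pi}(\mathcal N(\vartheta)-L)^2\,\frac{d\vartheta}{2\pi}.$$

**Theorem 1.** *In both regimes, for all $k,L>0$ and every bounded interval $I\subset(0,\infty)$,*

$$\liminf_{N\to\infty}\frac1{|I|}\int_I\Sigma_N^2(L;\tau)\,d\tau\ \ge\ L .$$

The right side is the Poisson value, whereas the COE value grows as $(2/\pi^2)\ln L$. Equivalently, a window of any length contains on average at least as many pairs of levels as for a Poisson process.

Let $\psi_i$ be an orthonormal eigenbasis of $U_N$, with eigenvalues $z_i$. Let $\mathrm{Var}_i$ be the variance of $X$ in $\psi_i$. Let $f_N(\delta)$ be the fraction of $i$ for which $|z_i-z_j|<\delta/N$ for some $j\ne i$.

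**Theorem 2.** *In regime II let $\tau>0$ be arbitrary. In regime I let $\alpha$ be irrational. Then for every $\delta>0$,*

$$\limsup_{N\to\infty}\frac1N\sum_i\frac{\mathrm{Var}_i}{N^2}\ \le\ \limsup_{N\to\infty}f_N(\delta).$$

Suppose the spacing distribution has a limit with no atom at zero, as the Wigner, Brody and Poisson laws do. Then the left side vanishes, while COE eigenvectors would give $1/12$. The information entropy of $\psi_i$ is at most $\frac12\ln[2\pi e(\mathrm{Var}_i+\frac1{12})]$, so the entropy localization length is then $o(N)$ as well.

**Theorem 3.** *For every $k>0$ and $l\ge0$ the following hold.*

*(a) If $\alpha$ is irrational, $U$ has purely singular spectrum and $\|U^{-t}XU^t-X\|=o(t)$. Every finite-energy state in the disk has energy $o(t^2)$ after $t$ periods.*

*(b) If $\alpha\in\mathbb Q\setminus4\mathbb Z$, $U$ has an absolutely continuous component. For an open dense set of finite-energy states the time-averaged energy is at least a constant times $t^2$.*

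*(c) If $\alpha\in4\mathbb Z$, $U$ has pure point spectrum.*

### C. Local form

On $\ell^2(\mathbb Z)$ let $Xe_n=ne_n$. A function $\phi(q)$ on the circle also denotes the matrix $\hat\phi(m-n)$, so that $i[\phi,X]=-\phi'$. Let

$$V(q)=(1-q/\pi)^2\quad(0\le q\le2\pi),\qquad \hat V(0)=\tfrac13,\qquad \hat V(a)=\frac{2}{\pi^2a^2}.$$

This function is Lipschitz and has a corner at $q=0$. The lattice model is

$$\mathcal U_y=e^{ikV}D_y\,e^{-ikV}D_y,\qquad D_y=e^{-i(yX+\pi\alpha X^2)} .\tag{2}$$

The following lemma is proved in the Appendix. We write $\|A\|_p^p$ for the sum of the $p$-th powers of the singular values of $A$.

**Lemma 1.** *Let $c=c_N$ be integers with $c/N\to x\in(0,1)$. Put $\beta=\pi/2$ in regime I, and define $\beta\in(0,\pi/2)$ by $\tan\beta-\beta=\pi x/\kappa$ in regime II. Move the label $c$ to $0$ and extend $B_N$ and $h_N-\lambda_c$ by zero.*

*(a) The norms $\|[X,B_N]\|$ are bounded. Strongly, $B_N\to\cos^2\beta+\sin^2\beta\,V$ and $[X,B_N]\to\sin^2\beta\,[X,V]$. Every subsequence has a further subsequence along which $e^{-i\tau(h_N-\lambda_c)}\to D_y$ and $e^{2i\tau\lambda_c}U_N\to\mathcal U_y$ strongly, for some $y$ and with parameters*

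$$k_\beta=k\sin^2\beta,\qquad \alpha_\beta=\alpha\,(1-\cot^4\beta).\tag{3}$$

*(b) The block $\Gamma=(B_{mn})_{n\le c<m\le N}$ converges in Hilbert–Schmidt norm, and $\|\Gamma\|_{1/3}$ is bounded. Also $\lambda_{c+1}-\lambda_c\ge c_0N$ for some $c_0>0$.*

*(c) For fixed $l$ put $\gamma=l/2-1/4$ and $\nu_n=\pi(n+\gamma)$. Then $\lambda_n=\nu_n^2+\mathrm{const}+O(n^{-2})$, and*

$$B_{mn}=\hat V(m-n)-H_{mn}+E_{mn},\qquad H_{mn}=\frac2{(\nu_m+\nu_n)^2},\qquad |E_{mn}|\le\frac{C}{\min(m,n)^2(1+|m-n|)^2}.$$

In regime II the parameter $\alpha_\beta$ varies continuously along the basis. This is why Theorem 2 needs no arithmetic condition there.

## III. TRANSPORT IN THE LATTICE MODEL

### A. Preliminaries

For a unitary $U$ with bounded current $J=U^*XU-X$, define

$$J_t=\frac1t\sum_{s=0}^{t-1}U^{-s}JU^s=\frac{U^{-t}XU^t-X}{t}.$$

By *approximate eigenvectors* we mean a bounded sequence $u_i$ with $(U-z)u_i\to0$ for some $|z|=1$.

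**Lemma 2.** *(a) (Guarneri [15].) If $\psi\in D(X)$ has a nonzero absolutely continuous part, then $t^{-1}\sum_{s<t}\|XU^s\psi\|\ge ct$ for some $c>0$ and all large $t$.*

*(b) If $\langle u_i,Ju_i\rangle\to0$ for all approximate eigenvectors, then $\|J_t\|\to0$, and $U$ has no absolutely continuous spectrum.*

*Proof.* (a) Take a spectral part $\phi\neq0$ of $\psi$ with bounded spectral density. Parseval's identity gives $\sum_s|\langle e_n,U^s\phi\rangle|^2\le C$ for each $n$. Now

$$\|\phi\|^2=\langle U^s\phi,U^s\psi\rangle\le\|1_{|X|\le at}U^s\phi\|\,\|\psi\|+\|\phi\|\,\|XU^s\psi\|/(at).$$

Average over $s<t$ and take $a$ small.

(b) By compactness of the circle, for each $\eta>0$ there is $C_\eta$ such that

$$|\langle u,Ju\rangle|\le\eta\|u\|^2+C_\eta\|(U-z)u\|^2$$

for all $u$ and $|z|=1$. Insert $u=t^{-1/2}\sum_{s<t}z^{-s}U^s\psi$ and average over $z$. This gives $\|J_t\|\le\eta+2C_\eta/t$. The last claim follows from (a). ∎

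We use Calderón's commutator theorem [16] in discrete form. If the points $x_n\in\mathbb R$ are 1-separated and $f$ is Lipschitz, the off-diagonal matrix $(f(x_m)-f(x_n))/(x_m-x_n)^2$ has norm at most $C\,\mathrm{Lip}f$. In particular $\|[V,f(X)]\|\le C\,\mathrm{Lip}f$.

Put $k_1=k$, $k_2=-k$, $P_1=D_y$ and $P_2=D_ye^{-ikV}D_y$. For Lipschitz $f=f(X)$,

$$\partial f:=\mathcal U^*f\,\mathcal U-f=\sum_{j=1,2}P_j^*\int_0^{k_j}e^{i\sigma V}\,i[V,f]\,e^{-i\sigma V}d\sigma\;P_j .\tag{4}$$

Thus $\|\partial f\|\le C\,\mathrm{Lip}f$, and $J=-\sum_jk_jP_j^*V'P_j$.

The shift $Se_n=e_{n+1}$ satisfies

$$S^{-n}\mathcal U_yS^n=e^{-2i(yn+\pi\alpha n^2)}\,\mathcal U_{y+2\pi\alpha n}.\tag{5}$$

We call a bounded family $A_y$ *covariant* if it obeys (5) with some phase factor. Let $\mathbb E$ be the average over $y\in[0,2\pi]$, and put $|\!|\!|A|\!|\!|^2=\mathbb E\|A_ye_0\|^2$. Shifting matrix indices gives $|\!|\!|A|\!|\!|=|\!|\!|A^*|\!|\!|$. Hence this norm is unchanged when $A$ is multiplied on either side by a covariant unitary.

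### B. The mean velocity

**Lemma 3.** *For all $k$ and $\alpha$, $|\!|\!|J_t|\!|\!|\to0$.*

*Proof.* By the mean ergodic theorem, $J_t$ converges in $|\!|\!|\cdot|\!|\!|$. Covariance and boundedness give $J_t\to v$ strongly on $L^2(dy;\ell^2(\mathbb Z))$, with $v$ bounded, self-adjoint and covariant. Writing $X(t)=\mathcal U^{-t}X\mathcal U^t$, we get $X(t)/t=X/t+J_t\to v$ in the strong resolvent sense.

Suppose $v\ne0$. Since $V'$ has mean zero, $\mathbb E\langle e_0,ve_0\rangle=0$. So for some $a>0$ the projection $P=1_{[2a,\infty)}(v)$ has $p=|\!|\!|P|\!|\!|^2>0$. Put

$$\Pi=1_{X\le0},\qquad \Pi_t=1_{-at<X\le0},\qquad \varrho=\Pi_tP\,\Pi_t .$$

Then $0\le\varrho\le\Pi$ and $\mathbb E\,\mathrm{tr}\varrho=p\lceil at\rceil$. By covariance,

$$\mathbb E\|[\Pi_t,P]\|_2^2=2\sum_n\min(|n|,\lceil at\rceil)\,\mathbb E|P_{n0}|^2=o(t),$$

$$\mathbb E\|\Pi\,\mathcal U^tP\,\Pi_t\|_2^2\le\lceil at\rceil\;\mathbb E\|1_{X(t)\le at}\,Pe_0\|^2=o(t).$$

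Therefore

$$\mathbb E\|\Pi\,\mathcal U^t\,\Pi_tP\|_2^2=o(t).\tag{6}$$

In words, order $t$ states cross the origin almost without reflection. A determinant bound excludes this.

Replace $e^{\pm ikV}$ in $\mathcal U_y^t$ by their compressions to $[-M,M]$. Let $\mathsf M(y)$ be the $[-M,0]$ block of the resulting contraction. The Cauchy–Binet formula writes $\det\mathsf M(y)$ as a sum over sequences of subsets of $[-M,M]$ of size $M+1$. Each subset contributes a factor $\exp(-iy\sum n)$.

The highest frequency in $y$ occurs only when every subset is $[-M,0]$. Its coefficient has modulus $|\mathsf D_{M+1}|^{2t}$, where $\mathsf D_{M+1}$ is the Toeplitz determinant of $e^{ikV}$. By Jensen's formula, $\mathbb E\ln|\det\mathsf M|\ge2t\ln|\mathsf D_{M+1}|$.

The strong Szegő theorem [17] states that if $\sum_a(|\hat f(a)|+|a||\hat f(a)|^2)<\infty$, the Toeplitz determinants of $e^f$ satisfy $e^{-M\hat f(0)}\mathsf D_M\to\exp\sum_{a\ge1}a\hat f(a)\hat f(-a)$. With $f=ikV$ we obtain

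$$\liminf_{M\to\infty}\mathbb E\ln|\det\mathsf M|^2\ge-4C_0t,\qquad C_0=4\zeta(3)k^2/\pi^4 .\tag{7}$$

On the other hand $\ln\mathsf M^*\mathsf M\le0$, and $\ln u\le\ln\eta+u/\eta$ for every $\eta>0$. Hence, for $M\ge at$,

$$\ln|\det\mathsf M|^2\le\mathrm{tr}(\varrho\ln\mathsf M^*\mathsf M)\le(\ln\eta)\,\mathrm{tr}\varrho+\eta^{-1}\|\mathsf M\,\Pi_tP\|_2^2 .$$

Average over $y$ and let $M\to\infty$. Then divide by $t$ and let $t\to\infty$. Equations (6) and (7) give $-4C_0\le pa\ln\eta$, which is false for small $\eta$. ∎

### C. From the average to every state

Now let $\alpha$ be irrational. Fix $y$, $z$ and unit vectors $u_i$ with $(\mathcal U_y-z)u_i\to0$. In this subsection $C$ depends only on $k$.

**Lemma 4.** *Let $A$ be covariant and strongly continuous in $y$, with $[X,A]$ bounded and $|\!|\!|A|\!|\!|^2\le\eta^3$. For every large $\ell$ there are $b:\mathbb Z\to[0,1]$ and $\ell_1$ such that:*

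- *$\mathrm{Lip}\,b\le C/\ell$;*
- *the mean of $1-b$ over any $\ell_1$ consecutive sites is at most $3\eta$;*
- *$\limsup_i\|bA_yu_i\|\le C\eta$.*

*Proof.* Define

$$f(z,y)=\big\|A_y\,1_{|X|\le\ell}\,(1+\ell^2|\mathcal U_y-z|^2)^{-1/2}\big\|_2^2 .$$

This function is continuous on the two-torus. Its mean is $(2\ell+1)(1+4\ell^2)^{-1/2}|\!|\!|A|\!|\!|^2\le2\eta^3$. Put $f_n=f(ze^{2i(yn+\pi\alpha n^2)},\,y+2\pi\alpha n)$. By (5), any $u$ supported in $[n-\ell,n+\ell]$ obeys

$$\|A_yu\|^2\le f_n\big(\|u\|^2+\ell^2\|(\mathcal U_y-z)u\|^2\big).\tag{8}$$

Weyl's equidistribution theorem holds uniformly in the starting point. So for large $\ell_1$ the mean of $f_n$ over any $\ell_1$ consecutive sites is at most $3\eta^3$. Call $n$ good if $f_n\le\eta^2$. The other sites have density at most $3\eta$ in every such interval.

Let $w_n(m)$ be proportional to $(1-|m-n|/\ell)_+$, with $\sum_nw_n^2=1$. Put $b=\sum_{n\ \mathrm{good}}w_n^2$. The first two properties follow at once.

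Plancherel's theorem in $n$ and the bound $\|[e^{i\xi X},Y]\|\le|\xi|\,\|[X,Y]\|$ give

$$\sum_n\|[w_n,Y]u\|^2\le C\ell^{-2}\|[X,Y]\|^2\|u\|^2 .$$

Apply this with $Y=A_y$ and $Y=\mathcal U_y$, and apply (8) to $w_nu_i$. We find

$$\|bA_yu_i\|^2\le\sum_{n\ \rm good}\|w_nA_yu_i\|^2\le C\eta^2\big(1+\ell^2\|(\mathcal U_y-z)u_i\|^2\big)+C\ell^{-2}\|[X,A_y]\|^2 .$$

This proves the third property for large $\ell$. ∎

Let $\chi$ be smooth, with $1_{[-1/2,1/2]}\le\chi\le1_{[-1,1]}$, and put $\chi_\delta(q)=\chi(q/\delta)$.

**Proposition 5.** *For irrational $\alpha$ and all approximate eigenvectors of $\mathcal U_y$,*

$$\lim_{\delta\to0}\limsup_i\|\chi_\delta P_ju_i\|=0,\qquad\langle u_i,Ju_i\rangle\to0.\tag{9}$$

*Hence $\|J_t\|\to0$ uniformly in $y$, and no $\mathcal U_y$ has absolutely continuous spectrum.*

*Proof.* We may take unit vectors.

*Step 1: no concentration at the corner.* Apply Lemma 4 to $A=\chi_{\delta_0}P_j$, with $\delta_0$ small enough that $|\!|\!|A|\!|\!|^2\le\eta^3$. For $\delta<\delta_0/2$,

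$$\chi_\delta P_ju_i=\chi_\delta\,bAu_i+\chi_\delta(1-b)Au_i .$$

The entries of $\chi_\delta$ are at most $C\delta(1+\delta|m-n|)^{-2}$. Schur's test gives $\|\chi_\delta(1-b)\|^2\le C\eta$ once $\delta<1/\ell_1$. This proves the first limit in (9).

*Step 2: splitting the current.* Put

$$J^\delta=-\sum_jk_jP_j^*V'(1-\chi_\delta)P_j,\qquad A=\frac1{t_0}\sum_{s<t_0}\mathcal U^{-s}J^\delta\,\mathcal U^s .$$

The function $V'(1-\chi_\delta)$ is smooth, so $[X,A]$ is bounded. Also $|\!|\!|A-J_{t_0}|\!|\!|^2\le C\delta$. By Lemma 3 and Step 1, we can choose $t_0$ and $\delta$ so that $|\!|\!|A|\!|\!|^2\le\eta^3$ and $\limsup_i\|\chi_\delta P_ju_i\|\le\eta$.

Take $b$ from Lemma 4, and choose $g$ with $g(n+1)-g(n)=b(n)$. Let $g_2$ be the moving average of $X-g$ over $\ell_1$ sites. Then $X=g+g_1+g_2$, with $g_1$ bounded and $\mathrm{Lip}\,g_2\le3\eta$. It follows that

$$\langle u_i,\partial g_1\,u_i\rangle\to0,\qquad \|\partial g_2\|\le C\eta .$$

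*Step 3: the term $\partial g$.* Here $O(1/\ell)$ denotes a norm bound whose constant may depend on $\delta$ and $t_0$. For smooth $\phi$, Taylor expansion of $g$ gives $i[\phi,g]=-b\phi'+O(1/\ell)$. By Calderón's theorem, $b$ commutes with $V$, $e^{i\sigma V}$, $P_j$ and $\mathcal U$ up to $O(1/\ell)$. Therefore

$$i[V,g](1-\chi_\delta)=i[V(1-\chi_\delta),g]-V\,i[1-\chi_\delta,g]=-bV'(1-\chi_\delta)+O(1/\ell).$$

The remaining part $i[V,g]\chi_\delta$ contributes at most $C\eta$ to $\langle u_i,\partial g\,u_i\rangle$ in (4), as $i\to\infty$. Since $\mathcal U^su_i-z^su_i\to0$, we obtain, up to errors $C\eta+O(1/\ell)+o(1)$,

$$\langle u_i,\partial g\,u_i\rangle\approx\langle u_i,bJ^\delta u_i\rangle\approx\langle u_i,bAu_i\rangle\approx0 .$$

Taking $\ell$ large gives $\limsup_i|\langle u_i,Ju_i\rangle|\le C\eta$ for every $\eta$. This is the second limit in (9).

Lemma 2(b) now applies. The norm $\|J_t\|$ is lower semicontinuous in $y$ and invariant under an irrational rotation, so it does not depend on $y$. ∎

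## IV. STATISTICS OF THE TRUNCATED MODEL

### A. The $\Sigma^2$ statistic: proof of Theorem 1

Choose $0<x_1<\dots<x_{r-1}<1$, avoiding the point where $\beta=\pi/4$, and put $c_a=\lfloor x_aN\rfloor$. By (3), for all but countably many $\tau$ the parameter $\alpha_\beta$ is irrational at every $x_a$.

Delete from $B_N$ all entries that connect the two sides of any of the cuts $c_1,\dots,c_a$. Call the resulting evolution matrix $U^{(a)}$. Then $U^{(0)}=U_N$, and $U^{(r-1)}$ is a direct sum of $r$ blocks $W_a$. Let $\mathcal N_a(\vartheta)$ count the eigenphases of $W_a$ in the same arc as $\mathcal N(\vartheta)$.

*Step 1: the cuts are locally invisible.* We claim that, for the values of $\tau$ above,

$$\Big\|\mathcal N-\sum_a\mathcal N_a\Big\|_{L^2(d\vartheta/2\pi)}\to0,\tag{10}$$

and that this norm is bounded uniformly in $N$ and $\tau$.

Fix a cut and put $Q=U^{(a-1)*}U^{(a)}$. The quantity $\|\cdot\|_{1/3}^{1/3}$ is subadditive. Expanding the kicks in power series and using Lemma 1(b), we get $\|Q-1\|_{1/3}\le C$ independently of $N$ and $\tau$. So the eigenphases $\omega_i\in(-\pi,\pi]$ of $Q$, ordered by decreasing modulus, satisfy $|\omega_i|\le Ci^{-3}$. With $\phi_i$ the corresponding eigenvectors, pass from $A_0=U^{(a-1)}$ to $U^{(a)}$ by rank-one steps

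$$A_i=A_{i-1}\big(1+(e^{i\omega_i}-1)|\phi_i\rangle\langle\phi_i|\big).$$

For $|z|<1$ let $G_i(z)=\langle\phi_i,(A_{i-1}+z)(A_{i-1}-z)^{-1}\phi_i\rangle$, which has positive real part. Then

$$\frac{\det(A_i-z)}{\det(A_{i-1}-z)}=e^{i\omega_i/2}\Big(\cos\frac{\omega_i}2+iG_i(z)\sin\frac{\omega_i}2\Big).$$

Let $\xi_i(z)$ be $1/\pi$ times the argument of the bracket. This spectral shift function is harmonic, has the sign of $\omega_i$, and satisfies $|\xi_i|\le1$ and $\xi_i(0)=\omega_i/2\pi$. Its increment across an arc of the unit circle is, up to a fixed sign, the change in the number of eigenvalues in that arc.

When $A_{i-1}$ has singular spectrum, $G_i$ is imaginary almost everywhere on the circle, so $|\xi_i|\in\{0,1\}$ there. In that case

$$\|\xi_i\|_{L^2}^2=|\omega_i|/2\pi .\tag{11}$$

This holds for our finite matrices. Hence $\sum_{i>m}\|\xi_i\|_{L^2}\le Cm^{-1/2}$.

Now center the labels at $c_a$. Pass to a subsequence along which the limits of Lemma 1 exist and $e^{2i\tau\lambda_{c_a}}$ and all $\omega_i$ converge. By Duhamel's formula and Lemma 1(b), $Q$ converges in norm.

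If $\omega_i\to0$, then $\xi_i\to0$ by (11). Otherwise $\phi_1,\dots,\phi_i$ converge in norm along a further subsequence. Then $A_{i-1}$ converges strongly to a finite-rank perturbation of a multiple of $\mathcal U_y$. Trace-class perturbations preserve absolutely continuous spectrum (the Birman–Krein theorem [18]), so this limit has singular spectrum by Proposition 5.

The functions $G_i$ converge inside the disk, so $\xi_i$ converges weakly in $L^2$. Equation (11) holds for the limit too. The norms therefore converge, and the convergence is strong.

It follows that $\xi^{(N)}$, the sum of the $\xi_i$ over all steps and all cuts, is a relatively compact sequence in $L^2$. Translations are equicontinuous on compact sets, so $\|\xi^{(N)}(\cdot+2\pi L/N)-\xi^{(N)}\|_{L^2}\to0$. This is (10), and the uniform bound follows from (11).

*Step 2: distinct blocks are uncorrelated.* Let $\varpi(\tau)$ be a smooth probability density supported in $I$, and put $L_a=L\dim W_a/N$. For coefficients $\hat w_t$ with $\sum_t|\hat w_t|^2\le L/N$,

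$$\int(\mathcal N_a-L_a)(\mathcal N_b-L_b)\frac{d\vartheta}{2\pi}=\sum_{t\ne0}|\hat w_t|^2\;\mathrm{tr}W_a^t\;\overline{\mathrm{tr}W_b^t}.$$

As a function of $\tau$, $\mathrm{tr}W_a^t$ is a finite sum of exponentials. Each frequency is $-2t$ times an average of eigenvalues $\lambda_n$ of block $a$.

For $a\ne b$, Lemma 1(b) shows that $\mathrm{tr}W_a^t\,\overline{\mathrm{tr}W_b^t}$ has no frequency in $(-c_0N,c_0N)$. This product is also bounded by $N^2$ for all real $\tau$. The density $\varpi$ lies within $O(N^{-2})$ in $L^1$ of a function whose Fourier transform is supported in that interval. So the $\varpi$-average of the product is $O(1)$, uniformly in $t\neq0$. The averaged covariance is therefore $O(1/N)$.

*Step 3: integrality.* Since $\mathcal N_a$ is an integer with mean $L_a$, its variance is at least $L_a-L_a^2$. Step 2 gives

$$\int\varpi\,\Big\|\sum_a\mathcal N_a-L\Big\|_{L^2}^2d\tau\ \ge\ L\,(1-\max_aL_a)-o(1).$$

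By (10), dominated convergence and the triangle inequality, the same asymptotic lower bound holds for $\int\varpi\,\Sigma_N^2\,d\tau$. Refining the partition makes $\max_aL_a$ arbitrarily small. Finally, $\varpi$ can be chosen with $\sup\varpi$ arbitrarily close to $1/|I|$. ∎

### B. The QEF: proof of Theorem 2

Let $J$ and $J_t$ now refer to $U_N$. Formula (4) holds with $B_N$ in place of $V$, so $\|J\|\le C$.

By (3), $\alpha_\beta$ is irrational for all but countably many $x\in(0,1)$. For those $x$, Lemma 1(a) and Proposition 5 give

$$\lim_{t\to\infty}\limsup_{N\to\infty}\|J_t\,\varphi_{\lceil xN\rceil}\|=0 .$$

Integrating over $x$ with Fatou's lemma and dominated convergence, we obtain

$$\eta_t:=\limsup_{N\to\infty}N^{-1}\|J_t\|_2^2\to0\qquad(t\to\infty).$$

In the eigenbasis $\psi_i$,

$$|J_{ij}|=|z_i-z_j|\,|X_{ij}|,\qquad (J_t)_{ij}=J_{ij}\;\frac1t\sum_{s<t}(z_j/z_i)^s .$$

The last average has modulus at least $1/2$ when $|z_i-z_j|\le1/t$. Splitting the pairs at this distance gives

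$$\sum_{|z_i-z_j|\ge\delta/N}|X_{ij}|^2\le\frac{4N^2}{\delta^2}\|J_t\|_2^2+t^2\|J\|_2^2 .$$

Since $\|J\|_2^2\le CN$, the left side divided by $N^3$ has upper limit at most $4\eta_t/\delta^2$ for every $t$. It is therefore $o(N^3)$.

Finally, $\mathrm{Var}_i=\sum_{j\ne i}|X_{ij}|^2\le N^2$. The levels with no neighbor within $\delta/N$ contribute $o(N^3)$ to $\sum_i\mathrm{Var}_i$. The others contribute at most $f_N(\delta)N^3$. ∎

## V. THE UNTRUNCATED MODEL: PROOF OF THEOREM 3

Fix $l$ and put $y=2\pi\alpha\gamma$. Regard the Hilbert space as $\ell^2(\mathbb N)\subset\ell^2(\mathbb Z)$.

In Lemma 1(c) the entries of $E$ are absolutely summable. The matrix $H$ is positive with finite trace, because $(a+b)^{-2}=\int_0^\infty se^{-sa}e^{-sb}ds$. The same applies to the Hankel block $(1-\Pi)V\Pi$.

Let $U_-$ be (2) on $n\le0$, with $V$ compressed to that half-line. After multiplying $U$ by a constant phase, we conclude that

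$$U\oplus U_--\mathcal U_y\quad\text{is trace class}.\tag{12}$$

At integer times the kinetic energy of a state $\psi$ in this sector is comparable to $\|X\psi\|^2$.

### A. Irrational $\alpha$

We verify the hypothesis of Lemma 2(b). Let $u_i$ be approximate eigenvectors of $U$, and pass to a subsequence with weak limit $u$. Then $Uu=zu$. Since $J$ is the weak limit of $(U^*e^{i\xi X}U-e^{i\xi X})/i\xi$ as $\xi\to0$, we have $\langle u,Ju\rangle=0$. Subtracting $u$, we may assume that $u_i\to0$ weakly.

By (12), the $u_i$ are then approximate eigenvectors of $\mathcal U_y$. Compare (4), for $f=X$, with the same formula for $U$. The exponentials differ by constant phases and by compact operators, whose contribution vanishes. It remains to consider $[X,E]$ and $[X,H]$, applied to the vectors $e^{-i\sigma V}P_ju_i$.

The operator $[X,E]$ is Hilbert–Schmidt. The operator $[X,H]$ is bounded by Hilbert's inequality. Taking differences of adjacent entries shows that $[X,H](1-S)$ is Hilbert–Schmidt, so $[X,H](1-\chi_\delta)$ is compact. The remaining term $[X,H]\chi_\delta$ is negligible by the first limit in (9). The second limit in (9) now gives $\langle u_i,Ju_i\rangle\to0$.

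Lemma 2(b) proves part (a) in each sector. Uniformly in $l$, a kick raises $\|(h+k^2)^{1/2}\psi\|$ by at most $2k\|\psi\|$. Dominated convergence over $l$ then gives the energy bound for the whole disk.

### B. Rational $\alpha$

The diagonal entries of $D_y$ are $D_n=\exp[-i\pi\alpha\,n(n+l-\frac12)]$. If $\alpha\in4\mathbb Z$ they all equal 1. Then $U-1$ is compact, which proves (c).

Otherwise write $\alpha=p/d$ in lowest terms. Then $D_{n+d}=\zeta D_n$, with $\zeta=e^{-i\pi p(d+l-1/2)}$ and $\zeta^4=1$. Put $\mathcal C_j=\{\theta\in[0,2\pi):e^{id\theta}=\zeta^j\}$. We can write

$$D_y=\sum_{\theta\in\mathcal C_1}g_\theta\,e^{i\theta X}.$$

The average over $n$ of $D_{n+m}\overline{D_n}$ vanishes unless $d$ divides $m$. Hence $|g_\theta|^2=1/d$ for every $\theta\in\mathcal C_1$.

In the variable $q$, the operator $e^{i\theta X}$ is a rotation by $\theta$. So $\mathcal U_y^2$ acts on each set $q+\mathcal C_0$ by a $d\times d$ unitary matrix, analytic for small $q>0$. Its trace is a sum, over all choices of $\theta_j\in\mathcal C_j$ $(0\le j\le3)$, of nonzero multiples of

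$$\exp\Big[ik\sum_{j=0}^3(-1)^jV(q+\theta_j)\Big]=\mathrm{const}\cdot\exp\Big[\frac{2ikq}{\pi^2}(\theta_0-\theta_1+\theta_2-\theta_3)\Big].$$

If $d\ge2$, the largest and smallest frequencies are different, and each occurs once. If $d=1$, then $\zeta\in\{-1,\pm i\}$, and the single alternating sum equals $-2\pi$ or $-\pi$. In either case the trace is not constant.

Thus on some interval there is an analytic eigenvalue $e^{i\vartheta(q)}$ with $\vartheta'\ne0$. Let $\phi\neq0$ be a smooth, compactly supported section of its eigenvectors. Then $\phi$ is absolutely continuous, and $\mathcal U_y^{2t}\phi=e^{it\vartheta}\phi$. Integration by parts shows that this state moves to $n=+\infty$ in one of the two time directions.

By (12) and the Birman–Krein theorem, the wave operator in that direction exists. It maps $\phi$ to a nonzero absolutely continuous vector in $\ell^2(\mathbb N)$. Finite-energy states with a nonzero absolutely continuous part form an open dense set. Lemma 2(a) completes the proof of (b). ∎

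## VI. Discussion and outlook

At fixed $\hbar$ and amplitude, the COE number variance and the combination of Wigner spacings with extended QEF both disappear as the basis grows. Absolutely continuous states exist only at resonances, and their existence does not depend on $\epsilon/\hbar$. This is consistent with the computations of [1], where $\hbar$ decreases at fixed $N$.

The results have four limitations.

- Theorem 1 is a lower bound. We have not proved equality, or convergence to a Poisson process.
- The proofs give no explicit size beyond which the COE behavior is lost.
- We truncate in the eigenbasis of $h$, while the statistics in [1] were computed in the instantaneous Bessel basis. We have not proved that the two truncations have the same local statistics.
- Theorem 3(a) does not distinguish point spectrum from singular continuous spectrum.

## APPENDIX: MATRIX ELEMENTS AND PROOF OF LEMMA 1

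Write $w$ for the coefficient $-k^2$ in $h$. Choose $\varphi_n$ real, with $\varphi_n'(1)=\sqrt2\,\mu_n>0$. For $A=\rho\,d/d\rho+\frac12$ we have $[h,\rho^2]=-4A$ and $[h,A]=2h-4w\rho^2$. Since $A\varphi_n$ equals $\varphi_n'(1)$ at the wall, Green's formula gives

$$\big[(\lambda_m-\lambda_n)^2-16w\big]B_{mn}=8\mu_m\mu_n-8\lambda_n\delta_{mn}.\tag{A1}$$

In particular $\mu_n^2=\lambda_n-2wB_{nn}$.

If $\varphi''=Q\varphi$, then $(\varphi^2)'''=4Q(\varphi^2)'+2Q'\varphi^2$. Multiplying by $\rho^3$ and integrating gives

$$12\lambda_nB_{nn}=4\mu_n^2+8(l^2-1)+16w\langle\varphi_n,\rho^4\varphi_n\rangle .$$

Let $j_n$ be the $n$-th positive zero of the Bessel function $J_l$. Then $|\lambda_n-j_n^2|\le k^2$ and $d\lambda_n/dw=B_{nn}$. Consequently, uniformly in $l$,

$$B_{nn}=\frac13+\frac{2l^2}{3j_n^2}+O(j_n^{-2}),\qquad\lambda_n=j_n^2-k^2\Big(\frac13+\frac{2l^2}{3j_n^2}\Big)+O(j_n^{-2}).\tag{A2}$$

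*Part (c).* McMahon's expansion [19] gives $j_n^2=\nu_n^2-l^2+\frac14+O(n^{-2})$, which proves the formula for $\lambda_n$. By (A1), for $m\ne n$,

$$B_{mn}=\frac{8\nu_m\nu_n}{(\nu_m^2-\nu_n^2)^2}\Big(1+O(\min(m,n)^{-2})\Big).$$

Now use (A2) on the diagonal and the identity

$$\frac{8ab}{(a^2-b^2)^2}=\frac2{(a-b)^2}-\frac2{(a+b)^2}.\tag{A3}$$

*Part (a).* In regime I this follows from (c). In regime II, Olver's uniform expansion [19] gives

$$j_n^2=l^2F(s)+F_1(s)+O(1/l),\qquad s=(n-\tfrac14)/l,$$

locally uniformly in $s>0$. Here $F_1$ is continuous, and $F=\sec^2\beta$ with $\tan\beta-\beta=\pi s$. Differentiation gives

$$F'=\frac{2\pi}{\sin\beta\cos\beta},\qquad F''=2\pi^2(1-\cot^4\beta).$$

For fixed $a$, (A2) therefore yields $\lambda_{c+a}-\lambda_c=a\,lF'+\frac12a^2F''+o(1)$, with the derivatives taken at $s=(c-\frac14)/l$. This proves the claim about the phases, with $y$ a limit point of $\tau lF'$ modulo $2\pi$. Equations (A1) and (A2) give entrywise convergence of $B_N$ to $\cos^2\beta+\sin^2\beta\,V$.

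Consecutive Bessel zeros differ by more than 3. So for large $l$ the numbers $r_n=\sqrt{\lambda_n}$ are 2-separated, $r_n\ge n$, and $\mu_n/r_n$ is bounded. For $m\ne n$,

$$B_{mn}=\frac{\mu_m\mu_n}{r_mr_n}\,\frac{8r_mr_n}{(r_m^2-r_n^2)^2}\Big(1+O(|m-n|^{-2})\Big)=O(|m-n|^{-2}).$$

By (A3), Calderón's theorem with $f(r_n)=n$, and Hilbert's inequality, $[X,B_N]$ is uniformly bounded. The columns of $B_N$ and $[X,B_N]$ converge in $\ell^2$ by domination. This gives strong convergence.

*Part (b).* The same domination gives Hilbert–Schmidt convergence of $\Gamma$. Put $\lambda_*=(\lambda_c+\lambda_{c+1})/2$, $a_m=(\lambda_m-\lambda_*)/N$ and $b_n=(\lambda_*-\lambda_n)/N$. The separation of the zeros gives $a_m\ge c_0(m-c)$ and $b_n\ge c_0(c+1-n)$, and hence the gap estimate.

Since $\mu_n\le CN$, equation (A1) shows that $\Gamma$ equals, up to bounded diagonal factors,

$$\frac1{(a_m+b_n)^2+e^2}=\int_0^\infty e^{-sa_m}e^{-sb_n}\,\frac{\sin es}{e}\,ds,\qquad e=\frac{4k}N .$$

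(In the denominators and the sine, $e$ denotes this small parameter.) On each interval $[2^j,2^{j+1}]$, $j\in\mathbb Z$, expand $\exp(-sa_m)$ in a Taylor series about the midpoint. The term of order $r$ is at most $2^{-r}\exp(-2^{j-1}a_m)$. After integration it gives a rank-one matrix of norm at most $C\,2^{-r}2^j\exp(-c'2^j)$, with $c'>0$. The cube roots of these norms are summable over $j$ and $r$. Hence $\|\Gamma\|_{1/3}\le C$. ∎
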